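\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newenvironment{proof}{\noindent\emph{Proof} ---}{\nolinebreak\hfill$\blacksquare$\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}^\prime}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Renormalization on curved space-times by integration by parts.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

In this paper we give a short proof that time ordered products of Wick powers
of a scalar field exist on every smooth globally hyperbolic space-time. The
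result is due to Brunetti and Fredenhagen \cite{BF}, who adapted the causal
method of Epstein and Glaser \cite{EG} to curved backgrounds. We prove it in
the form it takes as the main theorem of Dang's thesis
\cite[Theorem 6.4.1]{Dang}, together with the wave front bounds and the power
counting obtained there.

In both works the time ordered products are built by induction on the number of
points. Each one is extended across the thin diagonal, and most of the effort
goes into showing that a microlocal scaling hypothesis survives multiplication
and extension. We replace this induction by a formula, which is justified by
one non-stationary phase estimate. We need no extension theorem, no scaling
hypothesis and no partition of unity on configuration space.

\paragraph{The input data.}
Let $(M,g)$ be a smooth, time oriented, globally hyperbolic space-time of
dimension $d\geqslant3$ (in \cite{Dang}, $d=4$), and set $\kappa=\frac d2-1$.
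We write $x\leqslant y$ when $y$ is in the causal future of $x$. This is a
closed partial order. Let $E^-$ be the set of nonzero covectors which are
$\leqslant0$ on future causal vectors; its fibers are stable under addition.
Let $d_I$ be the thin diagonal of $M^I$. On a symmetric neighborhood
$\mathcal V$ of $d_2\subset M^2$, let $\sigma$ be the signed squared geodesic
distance, positive on spacelike pairs.

We are given a Hadamard two point function $\Delta_+\in\D(M^2)$. Only the
following classical properties are used (see \cite{R}; the signs are those of
\cite{Dang}).
\begin{itemize}
\item[(H1)] If $(x,y;\xi,\eta)\in WF(\Delta_+)$, then $x$ and $y$ are causally
related and $\xi\in E^-$.
\item[(H2)] $\Delta_+(x,y)=\Delta_+(y,x)$ on the open set of causally unrelated
pairs.
\item[(H3)] On $\mathcal V\cap\{x\nleqslant y\}$ we have
$\Delta_+=U(\sigma+i0)^{-\kappa}+V\log(\sigma+i0)+W$, where
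$U,V,W\in C^\infty(\mathcal V)$ and $U,V$ are symmetric.
\end{itemize}
In (H3), $U$ and $V$ can be chosen symmetric because the Hadamard coefficients
are symmetric \cite{Moretti}.

\paragraph{The causality equation.}
For a finite set $I$ and $k\in\mathbb N^I$, the unknown $t_{I,k}\in\D(M^I)$ is
the vacuum expectation value of the time ordered product of the
$\phi^{k_i}(x_i)$. We collect these distributions in the formal series
$t_I=\sum_kt_{I,k}\,\alpha^k/k!$, and we set $t_I=1$ if $|I|=1$. The time
ordering operator is recovered from Wick's expansion,
$T_I(e^{\sum\alpha_i\phi(x_i)})=t_I\,e^{\sum\alpha_i\phi(x_i)}$.

For a splitting $I=A\sqcup A'$ into nonempty parts, let $M_{A,A'}$ be the open
set where $x_i\nleqslant x_j$ for all $(i,j)\in A\times A'$. These sets cover
$M^I\setminus d_I$: given $x\notin d_I$, let $A$ consist of the indices sitting
at one maximal point of $x$. Causality reads
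\begin{equation}\label{caus}
t_I=t_A\,t_{A'}\,\exp\Big(\sum_{(i,j)\in A\times A'}
\alpha_i\alpha_j\,\Delta_+(x_i,x_j)\Big)\qquad\text{on }M_{A,A'}.
\end{equation}
Its coefficients are the Hopf algebraic equations of \cite[Section 6.2]{Dang}.

\begin{defi}
We call $t_I$ a \textbf{solution} if it satisfies (\ref{caus}) for all
splittings, and if over $d_I$ the wave front sets of its coefficients lie in
the conormal bundle $\{\sum_i\xi_i=0\}$.

A covector $(x;\xi)\in T^*M^I$ is \textbf{polarized} if
$\sum_{x_i=b}\xi_i\in E^-\cup\{0\}$ for every maximal point $b$ of the set
$\{x_i\,|\,\xi_i\neq0\}$.

Given a chart of $M$ and a base vertex $1\in I$, set
$x_i^\varepsilon=x_1+\varepsilon(x_i-x_1)$. We say that $t_I$ obeys
\textbf{power counting} if, for all such choices and all $s<-\kappa|k|$, the
family $(\varepsilon^{-s}t_{I,k}(x^\varepsilon))_{\varepsilon\in(0,1]}$ is
bounded in $\D_\Gamma$ near each point of $d_I$, for a cone $\Gamma$ of the
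form $\{|\sum_i\xi_i|\leqslant C\sum_i|x_i-x_1||\xi_i|\}$.
\end{defi}
In the language of \cite{Dang}, the last cone satisfies the soft landing
condition, and $t_{I,k}$ is microlocally weakly homogeneous of every degree
$s<-\kappa|k|$.

\paragraph{The main theorem.}
\begin{thm}\label{main}
Let $|I|\geqslant2$, and let a solution $t_J$ be given for every nonempty
$J\varsubsetneq I$.
\begin{enumerate}
\item The products on the right hand side of (\ref{caus}) satisfy H\"ormander's
criterion and agree on overlaps. They define a unique series $t_I$ with
coefficients in $\D(M^I\setminus d_I)$.
\item This series has an extension to $M^I$ which is a solution, and whose
coefficients have polarized wave front sets.
\item If the given $t_J$ obey power counting, so does this extension.
\end{enumerate}
Hence the recursion can be solved to all orders. Moreover, formula
(\ref{formula}) below, without counterterms, gives a solution for all $I$ at
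once. This solution is invariant under relabelling, obeys power counting and
satisfies $t_I|_{\alpha_j=0}=t_{I\setminus\{j\}}\otimes1$.
\end{thm}
As in \cite{Dang}, we do not impose unitarity or the local covariance of
\cite{HW}.

\paragraph{The idea of the proof.}
Near the diagonal, the Feynman propagator is a superposition of the functions
$e^{is\sigma}$, $s\geqslant1$. A Feynman amplitude is therefore an oscillatory
integral with phase $\sum_es_e\sigma_e$. In flat space $\sigma=h\cdot Rh$,
where $h=x-y$ and $R$ is the time reflection. The vector field
$Rh\cdot\partial_h$ sends $\sigma$ to $2|h|^2$, so it increases \emph{all} the
$\sigma_e$ at once. This positivity survives a small perturbation of the metric
and the addition of a small translation. Integration by parts along the
resulting field gives both the analytic continuation of the regularized
amplitude and the bound on its wave front set. Renormalization then consists in
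taking a constant term.

\paragraph{Relationship with other work.}
The use of one complex parameter per line, and the evaluator of
Section~\ref{s:eval}, are due to Speer \cite{Speer}. The sectors are those of
Hepp \cite{Hepp}. On curved space-times, Borcherds \cite{Bo} regularizes by
Bernstein's theorem, for propagators built locally from powers and logarithms
of polynomials. Dang \cite{Dang2} applies Hironaka's theorem to complex powers
of $\sigma+i0$ on convex analytic space-times. G\'er\'e, Hack and Pinamonti
\cite{GHP} combine such powers with generalized Euler operators and a forest
formula, and Pottel \cite{Pottel} develops BPHZ subtraction on analytic
space-times.

The closest work is that of Dang and Zhang \cite{DZ}, who continue Riemannian
amplitudes analytically using heat kernels and Hepp sectors. They raise the
problem of treating smooth Lorentzian space-times which are not convex. Our
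change of variables is an oscillatory counterpart of theirs. The ingredient we
believe to be new is the field $Z_a$ of Section~\ref{s:est}, which replaces the
Gaussian decay of the heat kernel and also controls the wave front set.

Two further ideas are borrowed. The argument by a latest point in
Lemma~\ref{pol} is standard \cite{BF,Dang}. Absorbing the lower order choices
into local counterterms, as in Section~\ref{s:rec}, is the idea behind the
St\"uckelberg--Bogoliubov renormalization group \cite{PS,Bo}. Apart from
(H1)--(H3), the proof uses only general facts about distributions from
\cite{Ho}.

\paragraph{Contents.}
Section~\ref{s:not} fixes notation and rewrites the propagator.
Section~\ref{s:est} contains the estimate. In Section~\ref{s:ren} we define the
renormalized amplitudes, and in Section~\ref{s:rec} we prove
Theorem~\ref{main}.

\section{Notation, definitions.}\label{s:not}

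\subsection{Families of distributions.}
Let $\Gamma$ be a closed conic set of nonzero covectors. A set of distributions
$u$ is \textbf{bounded in $\D_\Gamma$} if it is bounded in $\D$ and if each
nonzero $(x;\xi)\notin\Gamma$ has a conic neighborhood $O\times\mathcal W$ with
the following property: for every $\varphi\in C_c^\infty(O)$, the functions
$\widehat{\varphi u}$ decay rapidly on $\mathcal W$, uniformly in $u$. A family
$u(\lambda)$ is \textbf{holomorphic in $\D_\Gamma$} if it is weakly holomorphic
and locally bounded in $\D_\Gamma$. Boundedness is preserved by derivatives, by
multiplication with a bounded subset of $C^\infty$, and by pull-back under a
submersion, $\Gamma$ being pulled back as well
\cite[Lemma 8.1.1, Theorem 8.2.4]{Ho}. In particular it does not depend on the
chart.

Cones $\Gamma_1,\dots,\Gamma_n$ satisfy \textbf{H\"ormander's criterion} at $x$
if a sum of covectors $\eta_j\in\Gamma_j|_x\cup\{0\}$ vanishes only when all
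its terms vanish. The product of distributions $u_j\in\D_{\Gamma_j}$ is then
defined near $x$. It is commutative and associative, and its wave front set
over $x$ consists of such sums \cite[Theorem 8.2.10]{Ho}.

\begin{lemm}\label{prod}
Let $u_j(\lambda)$ be holomorphic in $\D_{\Gamma_j}$, where the $\Gamma_j$
satisfy the criterion at $x$. On a neighborhood of $x$ independent of
$\lambda$, the product $u_1\cdots u_n$ is weakly holomorphic. If the factors
depend on disjoint sets of variables $\lambda$, its mean over a product of tori
is the product of the means.
\end{lemm}
\begin{proof}
For $\varphi$ supported near $x$, the Fourier transform of
$\varphi^nu_1\cdots u_n$ at $\xi$ is a constant times the integral of
$\prod_j\widehat{\varphi u_j}(\eta_j)$ over $\sum_j\eta_j=\xi$. Put
$L=\max_j|\eta_j|$. By compactness, there are $\theta>0$ and conic
neighborhoods $\mathcal W_j$ of $\Gamma_j|_x$ such that, whenever
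$\theta L>|\xi|$, some $\eta_j$ lies outside $\mathcal W_j$ and has
$|\eta_j|\geqslant\theta L$. There the integrand is $O(L^{-\infty})$. So the
integral converges absolutely, with a polynomial bound in $\xi$, locally
uniformly in $\lambda$. Both claims follow, the second by Fubini's theorem.
\end{proof}
The same formula shows that the product is the ordinary one when one factor has
finite order and the others are of class $C^N$ with $N$ large.

\subsection{The Feynman propagator.}
By (H2) we may define $\Delta_F\in\D(M^2\setminus d_2)$ as $\Delta_+(x,y)$ on
$\{x\nleqslant y\}$ and as $\Delta_+(y,x)$ on $\{y\nleqslant x\}$. A covector
over $(x,y)\notin d_2$ is of \textbf{Feynman type} if $x,y$ are causally
related and its component at the later point lies in $E^-$. By (H1), all
elements of $WF(\Delta_F)$ are of Feynman type. Set
$$K_\lambda(\tau)=\int_1^\infty e^{is\tau}s^{-\lambda}\,\frac{ds}s .$$
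This is an entire family of distributions on $\R$, with wave front set in the
positive half line over $\tau=0$. It satisfies $K_\lambda'=iK_{\lambda-1}$, and
it is of class $C^N$ for $\Re\lambda>N$.

\begin{lemm}\label{schw}
There are symmetric $u,v,w\in C^\infty(\mathcal V)$ such that the family
\begin{equation}\label{reg}
\Delta_\lambda=w+u\,K_{\lambda-\kappa}(\sigma)+v\,K_\lambda(\sigma)
\end{equation}
satisfies $\Delta_0=\Delta_F$ on $\mathcal V\setminus d_2$. On that set,
$\Delta_\lambda$ is entire in $\D_\Sigma$, where the cone
$\Sigma=\{s\,d\sigma\,|\,\sigma=0,\ s>0\}$ consists of covectors of Feynman
type.
\end{lemm}
\begin{proof}
By (H2) and (H3), $W(x,y)-W(y,x)$ vanishes on causally unrelated pairs, so it
vanishes to infinite order on $d_2$. The function equal to $W(x,y)$ on
$\{x\nleqslant y\}$ and to $W(y,x)$ on $\{y\nleqslant x\}$ therefore extends
smoothly to $\mathcal V$. Next, $(\tau+i0)^{-\kappa}$ is a constant times
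$\int_0^\infty e^{is\tau}s^\kappa\frac{ds}s$, and $\log(\tau+i0)+K_0(\tau)$ is
smooth, as one sees by differentiating. This gives $u,v,w$. Off $d_2$ the
function $\sigma$ is a submersion, whence the bound $\Sigma$. If
$\sigma(x,y)=0$ and $x$ is the later point, then $d_x\sigma\in E^-$ by the
Gauss lemma.
\end{proof}

\section{The main estimate.}\label{s:est}

\subsection{The vector field.}
Fix $p\in M$ and any chart centered at $p$. After a linear change of
coordinates, Taylor's formula gives
$$\sigma(x,y)=(x-y)\cdot Q(x,y)(x-y),\qquad
Q(0,0)=R=\operatorname{diag}(-1,1,\dots,1),$$
with $Q$ a smooth symmetric matrix. Let $O=O_p$ be the ball of radius $\rho$
about $0$, relatively compact in the chart, with
$\overline O^2\subset\mathcal V$. For a finite set $I$ with base vertex $1$,
define on $O^I$ the vector fields
$$Z_a=\sum_{i\in I}\big(a+R(x_i-x_1)\big)\cdot\partial_{x_i},
\qquad a\in\R^d,\quad|a|\leqslant\rho .$$
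For an edge $e$ joining $i$ to $j$, put $h_e=x_i-x_j$ and
\begin{equation}\label{sige}
\sigma_e=\varepsilon^{-2}\sigma(x_i^\varepsilon,x_j^\varepsilon)
=h_e\cdot Q(x_i^\varepsilon,x_j^\varepsilon)h_e .
\end{equation}
The parameter $\varepsilon\in(0,1]$ equals $1$ until Section~\ref{s:pc}. We
have $Z_ah_e=Rh_e$ and $|Z_ax_i^\varepsilon|\leqslant3\rho$. Hence
$Z_a\sigma_e=2Rh_e\cdot Qh_e+h_e\cdot(Z_aQ)h_e=(2+O(\rho))|h_e|^2$, where the
error is bounded independently of $I$ and $\varepsilon$. We fix $\rho$ so small
that
\begin{equation}\label{pos}
Z_a\sigma_e\geqslant|h_e|^2\qquad\text{on }O^I,\text{ for all }|a|\leqslant\rho .
\end{equation}
The relevant cone is
$$\Gamma=\{(x;\xi)\,|\,\xi\cdot Z_a(x)\geqslant0\text{ for all }|a|\leqslant\rho\}
=\Big\{\rho\,\Big|\sum_i\xi_i\Big|\leqslant\sum_i\xi_i\cdot R(x_i-x_1)\Big\}.$$
Over $d_I$, it is the conormal bundle.

\subsection{The analytic continuation.}
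For a finite list $E$ of edges, repetitions being allowed, set
$$\Lambda_E=\Big\{\lambda\in\mathbb C^E\,\Big|\,
2\sum_{e\in S}\lambda_e\notin\mathbb Z\text{ for every nonempty }S\subset E\Big\}.$$
This set is open, connected and invariant under translation by
$(\frac12\mathbb Z)^E$.

\begin{prop}\label{key}
Let $\sigma_e=h_e\cdot Q_e(x)h_e$, $e\in E$, satisfy (\ref{pos}), where the
$Q_e$ are smooth real matrices on $O^I$. The function
$F_E(\lambda)=\prod_{e\in E}K_{\lambda_e}(\sigma_e)$, defined for
$\Re\lambda_e>0$, continues to a family on $\Lambda_E$ which is holomorphic in
$\D_\Gamma(O^I)$. The bounds are uniform when the $Q_e$ stay in a bounded
subset of $C^\infty$.
\end{prop}
\begin{proof}
Let $\varphi\in C_c^\infty(O^I)$ and $\Psi=\sum_es_e\sigma_e-\xi\cdot x$. For
$\Re\lambda_e>0$,
$$\widehat{\varphi F_E}(\xi)=\int_{[1,\infty)^E}
\Big(\int e^{i\Psi}\varphi\,dx\Big)\prod_es_e^{-\lambda_e}\frac{ds_e}{s_e}.$$

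\emph{Step 1, sectors.} Split the integral according to the order of the $s_e$.
In a given sector, number the edges so that
$s_1\geqslant\dots\geqslant s_N\geqslant1$, and write
$s_k=(r_k\cdots r_N)^{-2}$ with $r\in(0,1]^N$. Go through the edges in this
order, discarding each one that would close a cycle. The remaining edges form a
forest $T$, and every $h_k$ is a signed sum of vectors $h_j$ with $j\in T$ and
$j\leqslant k$.

Replace $x$ by the following coordinates: the positions $z$ of one vertex in
each connected component of the graph, and the vectors $y_j=s_j^{1/2}h_j$ for
$j\in T$. Then $x$ is a polynomial in $(r,z,y)$, and so is
$$\ell_k:=s_k^{1/2}h_k=\sum\pm\,r_j\cdots r_{k-1}\,y_j .$$
Thus $\Psi=\sum_k\ell_k\cdot Q_k(x)\ell_k-\xi\cdot x$ contains no negative
power of $r$. The sector contributes
\begin{equation}\label{sector}
2^N\int_{(0,1]^N}f(r)\prod_jr_j^{\mu_j}\frac{dr_j}{r_j},
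\qquad f(r)=\int e^{i\Psi}\varphi\,dz\,dy,
\end{equation}
where
$\mu_j=2(\lambda_1+\dots+\lambda_j)+d\cdot\#\{k\in T\,|\,k\leqslant j\}$.

\emph{Step 2, integration by parts along $Z_a$.} Assume that, for some
$|a|\leqslant\rho$ and $c>0$,
\begin{equation}\label{nonchar}
\xi\cdot Z_a\leqslant-c|\xi|\qquad\text{on }\supp\varphi .
\end{equation}
We claim that for all $\beta$ and $n$,
\begin{equation}\label{bound}
|\partial_r^\beta f(r)|\leqslant C_{\beta,n}(1+|\xi|)^{-n}
\qquad\text{on }(0,1]^N,
\end{equation}
where $C_{\beta,n}$ involves only $c$ and finitely many derivatives of
$\varphi$ and of the $Q_e$ on $\supp\varphi$.

Differentiating under the integral sign gives
$\partial_r^\beta f=\int e^{i\Psi}b\,dz\,dy$. Here $b$ is a polynomial in
$(y,\xi)$, whose coefficients are smooth functions of
$(r,x)\in[0,1]^N\times O^I$ supported over $\supp\varphi$. Now fix $r$ and
write $Z=Z_a$. Since $Zy_j=Ry_j$, the field $Z$ preserves this class of
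polynomials and does not raise their degree. By (\ref{pos}) and
(\ref{nonchar}),
$$Z\Psi\geqslant\sum_k|\ell_k|^2+c|\xi|\geqslant|y|^2+c|\xi|,$$
because $\ell_j=y_j$ for $j\in T$. On the other hand
$|Z^j\Psi|\leqslant C_j(|y|^2+|\xi|)$ for $j\geqslant1$. So the function
$m=1+iZ\Psi$ satisfies
$$|Z^j(1/m)|\leqslant C_j'\,(1+|y|^2+|\xi|)^{-1},\qquad j\geqslant0 .$$
We have $(1+Z)e^{i\Psi}=m\,e^{i\Psi}$. The measure $dz\,dy$ is a constant
multiple of $dx$, and $\operatorname{div}Z$ is constant. Hence
$$\int e^{i\Psi}b\,dz\,dy
=\int e^{i\Psi}\,(1-\operatorname{div}Z-Z)\Big(\frac bm\Big)\,dz\,dy .$$
After $q$ repetitions, the integrand is bounded by
$C(1+|y|+|\xi|)^{\deg b}(1+|y|^2+|\xi|)^{-q}$. As $z$ stays in a bounded set,
taking $q$ large proves (\ref{bound}).

\emph{Step 3, continuation.} For $\Re\mu>0$ and $f$ with bounded derivatives,
$$\int_0^1f(r)\,r^\mu\frac{dr}r
=\frac{f(1)}\mu-\frac1\mu\int_0^1f'(r)\,r^{\mu+1}\frac{dr}r .$$
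Applied repeatedly in each variable, this identity continues (\ref{sector})
holomorphically to the set where no $\mu_j$ is an integer. That set contains
$\Lambda_E$. On compact subsets of $\Lambda_E$, the continuation is bounded in
terms of finitely many $\sup|\partial_r^\beta f|$.

For $\xi=0$, condition (\ref{nonchar}) holds for every $\varphi$. So $F_E$
continues as a holomorphic, locally bounded family of distributions. If
$(x_0;\xi_0)\notin\Gamma$, then $\xi_0\cdot Z_a(x_0)<0$ for some $a$. Condition
(\ref{nonchar}) then holds for $\varphi$ supported near $x_0$ and $\xi$ in a
cone around $\xi_0$, and (\ref{bound}) gives the required decay.
\end{proof}

\subsection{Regularized amplitudes.}
A \textbf{counterterm} on $B$, where $|B|\geqslant2$, is a distribution
$c\in\D(M^B)$ supported on $d_B$ with conormal wave front set. In coordinates
$x_b$ and $h=(x_i-x_b)_{i\in B\setminus\{b\}}$, it is locally a finite sum
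\begin{equation}\label{ct}
c=\sum_\beta f_\beta(x_b)\,\partial_h^\beta\delta(h)
\end{equation}
by \cite[Theorem 2.3.5]{Ho}. Each $f_\beta$ is smooth, since it is a multiple
of $\int h^\beta c\,dh$ and no element of $WF(c)$ has vanishing $h$-component.

\begin{defi}
A \textbf{graph} $G$ on $I$ consists of a partition $P$ of $I$ into
\textbf{blocks}, a counterterm $c_B$ on each block ($c_B=1$ if $|B|=1$), and a
finite list $E$ of edges, each joining two vertices in different blocks.
\end{defi}
The blocks serve only to accommodate arbitrary lower order choices in
Theorem~\ref{main}. To construct one solution, the reader may take them all to
be singletons. For $\Re\lambda_e$ large, the following product is defined on
$O_p^I$, and it does not depend on the chart:
$$A_G(\lambda)=\prod_{B\in P}c_B\prod_{e=\{i,j\}\in E}\Delta_{\lambda_e}(x_i,x_j).$$

\begin{coro}\label{amp}
$A_G$ continues to a family on $\Lambda_E$ which is holomorphic in
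$\D_\Gamma(O_p^I)$.
\end{coro}
\begin{proof}
Insert (\ref{reg}) and expand. If all blocks are singletons, we get a finite
sum of terms $f\,F_{E'}(\lambda-\nu)$, with $f$ smooth, $E'\subset E$ and
$\nu_e\in\frac12\mathbb Z$. Proposition~\ref{key} applies to each of them.

In general, use also (\ref{ct}), the Leibniz rule and
$K_\lambda'=iK_{\lambda-1}$. We get a finite sum of derivatives of terms
$\iota_*(f\,F_{E'}(\lambda-\nu))$, where $\iota:O^P\to O^I$ is the partial
diagonal on which each block is collapsed to a point. The field $Z_a$ is
tangent to this diagonal, and restricts to the field of the same form on $O^P$.
So (\ref{pos}) holds on $O^P$. Finally, the Fourier transform of
$\varphi\,\iota_*u$ at $\xi$ is that of $(\varphi\circ\iota)u$ at $\iota^*\xi$.
If $\xi$ satisfies (\ref{nonchar}), then so does $\iota^*\xi$, and
$|\iota^*\xi|$ is comparable to $|\xi|$. This gives the decay outside $\Gamma$.
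\end{proof}
By uniqueness of analytic continuation, these families agree on overlaps. They
define $A_G(\lambda)$ on the neighborhood $\mathcal N_I=\bigcup_pO_p^I$ of
$d_I$.

\section{The renormalized amplitudes.}\label{s:ren}

\subsection{Speer's evaluator.}\label{s:eval}
Order the edges, and choose radii with $R_1<\frac13$ and
$0<R_{k+1}<R_k/3$. On the torus $\{|\lambda_k|=R_k\}$, every nonempty sum of
the $\lambda_k$ is dominated by its first term, so its modulus lies in
$(0,\frac12)$. The torus therefore lies in $\Lambda_E$. The mean over it of a
function $F$ holomorphic on $\Lambda_E$ does not depend on the radii, by
Cauchy's theorem and the convexity of the set of allowed radii. We define
$\ev F$ as the average of this mean over all orderings of $E$.

If $F$ is entire, then $\ev F=F(0)$. A uniformly distributed ordering of $E$
induces independent, uniformly distributed orderings on disjoint subsets. Hence
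\begin{equation}\label{mult}
\ev(F_1F_2)=\ev F_1\cdot\ev F_2
\qquad\text{if $F_1,F_2$ depend on disjoint sets of variables.}
\end{equation}
We set $\tau_G=\ev A_G\in\D(\mathcal N_I)$. By Corollary~\ref{amp}, the wave
front set of $\tau_G$ over $d_I$ is conormal.

\subsection{Polarization.}
The \textbf{clusters} of a point $x\in M^I$ are the classes of the relation
$x_i=x_j$ on $I$. An edge is \textbf{long} at $x$ if its ends lie in different
clusters.

\begin{lemm}\label{pol}
Let $\xi=\sum_C\zeta_C+\sum_e\theta_e$ be a covector over $x$. Assume that
$\zeta_C$ has components only in the cluster $C$, and that they sum to zero.
Assume that $\theta_e$ has components only at the ends of a long edge $e$, and
is zero or of Feynman type. Then $\xi$ is polarized, and $\xi=0$ only if all
the $\zeta_C$ and $\theta_e$ vanish.
\end{lemm}
\begin{proof}
Call $e$ active if $\theta_e\neq0$. Let $b\in M$ be an end point of an active
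edge. Follow active edges from $b$ towards the future for as long as possible.
We stop at a point $b'\geqslant b$ which is the later end of every active edge
meeting it. Therefore $\sum_{x_i=b'}\xi_i\in E^-$, and in particular
$\xi\neq0$. So if $\xi=0$, no edge is active, and the $\zeta_C$ vanish because
the clusters are disjoint.

Now let $b$ be maximal in $\{x_i\,|\,\xi_i\neq0\}$. Either $b$ meets no active
edge, and then $\sum_{x_i=b}\xi_i=0$, or else maximality forces $b'=b$.
\end{proof}

\subsection{Gluing.}
We define a germ $t_G^x$ at every $x\in M^I$. If some block of $G$ meets two
clusters of $x$, we set $t_G^x=0$. Otherwise $G$ induces a graph $G|C$ on each
cluster $C$, and we set
\begin{equation}\label{germ}
t_G^x=\prod_C\tau_{G|C}\prod_{e=\{i,j\}\text{ long}}\Delta_F(x_i,x_j).
\end{equation}
This product satisfies H\"ormander's criterion at $x$, by Lemma~\ref{pol}.

\begin{lemm}\label{loc}
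If $x\in\mathcal N_I$, then $t_G^x$ is the germ of $\tau_G$ at $x$.
\end{lemm}
\begin{proof}
If a block $B$ meets two clusters, then $c_B$ vanishes near $x$, and so does
$A_G$. Otherwise, consider the identity
$$A_G(\lambda)=\prod_CA_{G|C}(\lambda)
\prod_{e=\{i,j\}\text{ long}}\Delta_{\lambda_e}(x_i,x_j)\qquad\text{near }x .$$
Apply Corollary~\ref{amp} to each $G|C$ at the point occupied by $C$, and
Lemma~\ref{schw} to each long edge. The resulting cones satisfy H\"ormander's
criterion at $x$, by Lemma~\ref{pol}. So the right hand side is holomorphic on
$\Lambda_E$, by Lemma~\ref{prod}. The identity holds by definition for
$\Re\lambda_e$ large, hence on all of $\Lambda_E$.

We now apply $\ev$. The factors depend on disjoint sets of variables, so
(\ref{mult}) holds for this product by Lemma~\ref{prod}. Since
$\ev\Delta_{\lambda_e}=\Delta_0=\Delta_F$, we obtain (\ref{germ}).
\end{proof}

\begin{thm}\label{graph}
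The $t_G^x$ are the germs of a distribution $t_G\in\D(M^I)$. Its wave front set
is polarized, and conormal over $d_I$. On $M_{A,A'}$ we have $t_G=0$ if some
block meets both $A$ and $A'$. Otherwise
\begin{equation}\label{fact}
t_G=t_{G|A}\;t_{G|A'}\prod_{e=\{i,j\},\ i\in A,\ j\in A'}\Delta_+(x_i,x_j)
\qquad\text{on }M_{A,A'},
\end{equation}
and this product satisfies H\"ormander's criterion.
\end{thm}
\begin{proof}
Let $x'$ be close to $x$. The clusters of $x'$ refine those of $x$. If a block
meets two clusters of $x$, both germs vanish. Otherwise, apply Lemma~\ref{loc}
at $x'$ to each factor $\tau_{G|C}$ of (\ref{germ}). By associativity, the germ
of (\ref{germ}) at $x'$ is $t_G^{x'}$. So the germs glue.

By (\ref{germ}), every element of $WF(t_G)$ is a sum as in Lemma~\ref{pol}.
This gives the assertions on the wave front set.

Let $x\in M_{A,A'}$. Every cluster of $x$ lies in $A$ or in $A'$. Every edge
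from $i\in A$ to $j\in A'$ is long, and on it $\Delta_F=\Delta_+$. Regrouping
the factors of (\ref{germ}) gives (\ref{fact}). A sum of covectors taken from
the wave front sets of the factors of (\ref{fact}) is again a sum as in
Lemma~\ref{pol}, so the criterion holds.
\end{proof}

\section{The recursion.}\label{s:rec}

\subsection{The formula.}
For each $B$ with $|B|\geqslant2$, choose a series
$c_B(\alpha)=\sum_{k\in\mathbb N^B}c_{B,k}\,\alpha^k/k!$ whose coefficients are
counterterms. Put $c_B(\alpha)=1$ if $|B|=1$. Define
\begin{equation}\label{formula}
t_I^c=\sum_P\Big[\prod_{B\in P}c_B(\alpha)\;
\exp\Big(\sum_{\{i,j\}}\alpha_i\alpha_j\,\Delta_F(x_i,x_j)\Big)\Big]_{\rm ren}.
\end{equation}
Here $P$ runs over the partitions of $I$, and $\{i,j\}$ runs over the pairs
lying in different blocks of $P$. The bracket means that we expand in powers of
$\alpha$, and replace each formal product
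$\prod_Bc_{B,k_B}\prod_e\Delta_F$ by the corresponding $t_G$. Each coefficient
of $t_I^c$ is a finite linear combination of distributions $t_G$.

On $M_{A,A'}$, only the partitions which refine $\{A,A'\}$ contribute. By
(\ref{fact}), the sum then factorizes into the right hand side of (\ref{caus}).
So Theorem~\ref{graph} shows that, \emph{for every choice of $c$, the $t_I^c$
are solutions with polarized wave front sets}. The partition with a single
block contributes $c_I$, and the others involve only the $c_B$ with
$B\varsubsetneq I$.

Now take $c_B=0$ for all $|B|\geqslant2$. The resulting solution is invariant
under relabelling, because $\Delta_\lambda$ and $\ev$ are symmetric. An
isolated vertex contributes a factor $1$ to $A_G$, hence to $t_G$. This gives
$t_I|_{\alpha_j=0}=t_{I\setminus\{j\}}\otimes1$.

\subsection{Proof of parts 1 and 2 of the main theorem.}
We construct $c_J$ for $J\varsubsetneq I$, by induction on $|J|$, so that
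$t_J=t_J^c$. Suppose this has been done for all proper subsets of $J$, and let
$\tilde t_J$ be $t_J^c$ computed with $c_J=0$. Both $t_J$ and $\tilde t_J$
satisfy (\ref{caus}) with the same right hand sides, so they agree off $d_J$.
Both have conormal wave front sets over $d_J$. Hence the coefficients of
$$c_J:=t_J-\tilde t_J$$
are counterterms, and with this choice $t_J^c=t_J$.

Finally, put $c_I=0$. The right hand sides of (\ref{caus}) for the given data
are those for $t^c$. So they satisfy H\"ormander's criterion, and they are all
restrictions of the solution $t_I^c$. This proves parts 1 and 2.

\subsection{Power counting.}\label{s:pc}
\begin{prop}\label{pc}
If $c_B(\alpha)$ obeys power counting for every $B\subset I$, so does $t_I^c$.
\end{prop}
\begin{proof}
Let $G$ contribute to $t^c_{I,k}$, so that $|k|=2|E|+\sum_B|k_B|$. We work on
$O_p^I$, where $t_G=\ev A_G$ by Lemma~\ref{loc}. The chart was arbitrary up to
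an affine change, and such changes commute with $x\mapsto x^\varepsilon$.

Scaling multiplies $\partial_h^\beta\delta(h)$ in (\ref{ct}) by
$\varepsilon^{-d(|B|-1)-|\beta|}$. Power counting for $c_B(\alpha)$ therefore
forces $d(|B|-1)+|\beta|\leqslant\kappa|k_B|$ in each nonzero term of
$c_{B,k_B}$. So $\varepsilon^{\kappa|k_B|}c_{B,k_B}(x^\varepsilon)$ is a finite
combination of the $\partial_h^\beta\delta(h)$, with coefficients bounded in
$C^\infty(O_p^I)$.

For the edges, fix $\eta>0$ and use
$$K_\lambda(\varepsilon^2\tau)=\varepsilon^{2\lambda}\Big(K_\lambda(\tau)
+\int_{\varepsilon^2}^1e^{is\tau}s^{-\lambda}\frac{ds}s\Big).$$
For $\Re\lambda\leqslant\eta$, the last integral and all its $\tau$-derivatives
are $O(\varepsilon^{-2\eta})$. With $\sigma_e$ as in (\ref{sige}), we get
$$\varepsilon^{2\kappa+4\eta}\Delta_\lambda(x_i^\varepsilon,x_j^\varepsilon)
=\tilde w+\tilde u\,K_{\lambda-\kappa}(\sigma_e)+\tilde v\,K_\lambda(\sigma_e).$$
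The coefficients $\tilde u,\tilde v,\tilde w$ are entire in $\lambda$, and
bounded in $C^\infty(O_p^I)$ for $|\lambda|\leqslant\eta$ and
$\varepsilon\in(0,1]$.

Insert these expressions in the proof of Corollary~\ref{amp}. Since (\ref{pos})
and Proposition~\ref{key} are uniform in $\varepsilon$, the family
$\varepsilon^{\kappa|k|+4\eta|E|}A_G(\lambda)(x^\varepsilon)$ is bounded in
$\D_\Gamma$ when $\lambda$ runs over a torus of Section~\ref{s:eval} with radii
less than $\eta$. Taking means, the same holds for
$\varepsilon^{\kappa|k|+4\eta|E|}t_G(x^\varepsilon)$. As $\eta$ is arbitrary
and $\Gamma\subset\{\rho|\sum_i\xi_i|\leqslant\sum_i|x_i-x_1||\xi_i|\}$, this
is the claim.
\end{proof}
In particular, the solution without counterterms obeys power counting. If the
given $t_J$ obey it, then by induction so do $\tilde t_J$ and
$c_J=t_J-\tilde t_J$, and hence so does $t_I^c$. This proves part 3, and
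completes the proof of Theorem~\ref{main}.

\end{document}
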